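# A Complexity Upper Bound for 3-Query Random-Self-Reducible Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every Boolean function with an errorless, nonadaptive, length-preserving 3-query random-self-reduction lies in $\mathsf{AWPP}/\mathrm{poly}$. In particular, no such function is $\#\mathsf P$-hard unless the counting hierarchy collapses nonuniformly. If the reduction is linear over a field of polynomial size, we improve the bound to $\mathsf{NP}/\mathrm{poly}\cap\mathsf{coNP}/\mathrm{poly}$. If the reduction errs with probability at most $1/100$, we obtain $\mathsf{PSPACE}/\mathrm{poly}$.

Bounds of this kind have been known for two queries since the work of Yao, of Feigenbaum, Kannan and Nisan, and of Fortnow and Szegedy in the early 1990s. They are false for every unbounded number of queries. To our knowledge, ours are the first for any constant larger than two.

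Our proofs compose the reduction with itself polynomially many times and hide each query among random decoys. A second moment argument shows that the result behaves like a 2-query reduction.

## 1 Introduction

A function $f$ is *random-self-reducible* if its value at any input can be computed efficiently from its values at a few random inputs, none of which individually depends on the original input. Such a function is as hard on average as in the worst case. Random-self-reductions underlie instance hiding [BF90], self-correction of programs [BLR93, Lip91], and hardness amplification for derandomization [BFNW93].

Many hard functions have them. The permanent of $m\times m$ matrices over $\mathbb F_p$, for $p>m+1$, has a linear reduction with $m+1$ queries [BF90, Lip91]. There are also random-self-reducible complete problems for $\mathsf{PP}$, $\mathsf{PSPACE}$ and $\mathsf{EXP}$ [FF93, BFNW93]. In all these examples the number of queries grows with the input length. The basic question is how hard a function can be if that number is a constant.

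**Known bounds.** Two queries force a Boolean function to be fairly easy. Feigenbaum, Kannan and Nisan [FKN90] proved that a set with a nonadaptive reduction making two uniform queries is in $\mathsf{NP}/\mathrm{poly}$. Yao proved a $\mathsf{PSPACE}/\mathrm{poly}$ bound even when the two queries go to a different Boolean function. Fortnow and Szegedy [FS92] improved his bound to $\mathsf{NP}/\mathrm{poly}$, and Pavan and Vinodchandran [PV05] extended it to 3-valued answers.

In the other direction, Feigenbaum, Fortnow, Lund and Spielman [FFLS94] showed that for every unbounded $k(n)$ and every countable class $\mathcal C$, some function with a $k(n)$-query reduction lies outside $\mathcal C/\mathrm{poly}$. This left every constant $k\ge3$ open.

**Limitations of prior techniques.** The 2-query arguments of Yao and of Fortnow and Szegedy do not use that the reduction queries $f$ itself. They are lower bounds for locally *decodable* codes, and with three queries such codes can have subexponential length [Yek08, Efr12].

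Self-reductions correspond instead to locally *correctable* codes. Here exponential lower bounds for three queries are known, due to Kothari and Manohar [KM23] for linear codes, with improvements in [Yan24, AG24] and an extension to nonlinear codes with errorless smooth decoders in [KM24]. These results show that few functions obey a given errorless reduction with uniform queries, so polynomial advice *identifies* $f$. They do not say how to *evaluate* $f$ from the advice, short of searching through truth tables. For constant error, the bound of [KM24] is too weak even to identify $f$.

**Our results.** We resolve the case of three queries. Throughout, reductions are nonadaptive and length-preserving (Definition 2.1). The class $\mathsf{AWPP}$ is a bounded-error counting class that contains $\mathsf{BQP}$ and is low for $\mathsf{PP}$ [FR99, Fen03].

**Theorem 1.** *Every Boolean function with an errorless 3-query random-self-reduction is in $\mathsf{AWPP}/\mathrm{poly}$.*

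Theorem 1 allows any rule for combining the answers. For linear rules, as in reductions based on polynomial interpolation, we match the 2-query bound.

**Theorem 2.** *Let $f$ take values in a field of size $\mathrm{poly}(n)$ and have an errorless linear 3-query random-self-reduction. Then $\{(u,f(u))\}\in\mathsf{NP}/\mathrm{poly}\cap\mathsf{coNP}/\mathrm{poly}$.*

Our last theorem allows the reduction to err.

**Theorem 3.** *Every Boolean function with a 3-query random-self-reduction of error at most $1/100$ is in $\mathsf{PSPACE}/\mathrm{poly}$.*

These theorems show that the classical hard problems need at least four queries.

**Corollary 4.**

1. *If a $\#\mathsf P$-hard Boolean function has an errorless 3-query random-self-reduction, then the counting hierarchy is contained in $\mathsf{PP}/\mathrm{poly}$.*
2. *If the permanent over prime fields of odd, polynomially bounded order has an errorless linear 3-query random-self-reduction, then the polynomial hierarchy collapses.*
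3. *If an $\mathsf{EXP}$-hard Boolean function has a 3-query random-self-reduction of error at most $1/100$, then $\mathsf{EXP}=\mathsf{PSPACE}$.*

We do not obtain $\mathsf{NP}/\mathrm{poly}$ for nonlinear rules, and we do not reach the error $1/4$ allowed in [FF93]. See Section 8.

Our proofs use the *long chain derivations* of [KM23], which substitute a local relation repeatedly into one of its own queries. As in that work, we arrange the chains into a Kikuchi graph [GKM22, AGKM23] whose vertices have one block for each link. Our analysis of the graph is different. We compare it with a reference measure defined by the chains themselves, which removes the need to decompose the chains or prune irregular rows. This is what yields short certificates, and an operator version of it tolerates error.

### 1.1 Roadmap

Section 2 contains definitions and Section 3 an overview. In Section 4 we prove the statements about two queries to which everything else is reduced. We prove Theorem 2 in Section 5, Theorem 1 in Section 6, and Theorem 3 in Section 7. Each part of Corollary 4 is proved after the theorem it uses. Section 8 lists open questions.

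## 2 Preliminaries

### 2.1 Basic notation

We fix an input length $n$ and write $V=\{0,1\}^n$. Each length is treated separately, and all polynomial bounds depend only on the reduction. Logarithms are base 2. For a Boolean $f$ we write $x_u=(-1)^{f(u)}$. For a tuple $d$, we let $d^{i\leftarrow y}$ be $d$ with its $i$-th entry replaced by $y$.

### 2.2 Random-self-reductions

**Definition 2.1.** A *3-query random-self-reduction of error $\eta$* for $f$ is a polynomial-time algorithm that maps an input $u\in V$ and a random string $r$ to queries $y_1,y_2,y_3\in V$ and a rule $\varphi_{u,r}$, such that:

1. for each $i$, the distribution of $y_i$ does not depend on $u\in V$;
2. for every $u$, $\Pr_r[f(u)=\varphi_{u,r}(f(y_1),f(y_2),f(y_3))]\ge1-\eta$.

The reduction is *errorless* if $\eta=0$. It is *linear* if $f$ takes values in a finite field $\mathbb F$, which may depend on $n$, and every $\varphi_{u,r}$ is an affine function over $\mathbb F$.

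By applying a random cyclic shift to the queries, we may assume that all three have the same distribution $D$. We let $R$ be the resulting set of random choices and $V_0$ the support of $D$. Thus $3\le |R|\le 2^{\mathrm{poly}(n)}$, and $D(y)\ge1/|R|$ for $y\in V_0$.

### 2.3 Counting classes

$\mathsf{GapP}$ is the class of differences of two $\#\mathsf P$ functions. It is closed under exponential sums and polynomial products [FFK94]. We write $\mathsf{GapP}/\mathrm{poly}$ for its version with polynomial advice.

**Definition 2.2** (Nonuniform version of [Fen03]). A Boolean function $f$ is in $\mathsf{AWPP}/\mathrm{poly}$ if there are $G\in\mathsf{GapP}/\mathrm{poly}$ and positive integers $Z_n\le2^{\mathrm{poly}(n)}$ such that $G(u)/Z_n\in[0,1]$ and $|G(u)/Z_n-f(u)|\le1/3$ for all $u\in\{0,1\}^n$.

We can compose with the polynomial $\sum_{i>k/2}\binom ki t^i(1-t)^{k-i}$ for odd $k$. This shows that any bound $1/2-1/\mathrm{poly}(n)$ may replace $1/3$, and that the error can be reduced to $2^{-e}$ at cost $\mathrm{poly}(n,e)$.

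**Fact 2.3** ([TO92, Lemma 2.3]). *For every $G\in\mathsf{GapP}^{\mathsf{PH}}$ and polynomial $e$, there is $G'\in\mathsf{GapP}$ with $\Pr_\rho[G'(u,\rho)=G(u)]\ge1-2^{-e(|u|)}$ for all $u$. Hence $\mathsf{GapP}^{\mathsf{PH}}/\mathrm{poly}=\mathsf{GapP}/\mathrm{poly}$.*

**Fact 2.4** ([Sto85]). *Every $\#\mathsf P$ function can be approximated within a factor of 2 in deterministic polynomial time with a $\mathsf{PH}$ oracle.*

**Fact 2.5** ([Bor77, BCP83]). *Sums, products, inverses and traces of rational matrices are computable in uniform $\mathsf{NC}$. Consequently, if matrices of dimension $2^{\mathrm{poly}(n)}$ have entries computable in polynomial space, then so does the result of $\mathrm{poly}(n)$ successive layers of such operations.*

## 3 Proof overview

Suppose first that the reduction has the form $f(u)=f(a)+f(b)+f(c)$ over $\mathbb F_2$. Applying it again to $c$, and continuing for $J$ steps, gives
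$$f(u)=\sum_{h=1}^J f(a_h)+\sum_{h=1}^J f(b_h)+f(c_J).$$
We view this as a reduction with two queries, $s=(a_1,\dots,a_J)$ and $t=(b_1,\dots,b_J,c_J)$. The query $s$ is independent of $u$, but $t$ may determine $u$.

**Hiding the chain.** We place $a_h$ at a random position in a block of $\ell$ random decoys, and $b_h$ at the same position in a copy of that block. The decoys cancel, so the identity survives. Someone who traces $t$ backward from $c_J$ now faces $\ell$ candidates at every link. We will show that each link divides the information about $u$, measured by a second moment, by a constant.

The distribution of $t$ need not approach a product distribution, since $b_J$ and $c_J$ may be strongly correlated. It is enough that the distributions for different $u$ overlap. We therefore add the *average* distribution of $t$ to the reference measure at every step. This costs only a factor of $J+1$ in total mass, and after $J=\mathrm{poly}(n)$ steps the second moment is constant. A 2-query argument then derives every $f(u)$ from the advice using polynomially many relations.

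**Nonlinear rules.** Any function of three bits other than $\pm y_1y_2y_3$ is the sign of a quadratic polynomial. If nonlinear rules are rare, the chain avoids them. Otherwise, two steps of the reduction already give a noisy 2-query estimator for $f(u)$. We evaluate such estimators in $\mathsf{GapP}$ with advice.

**Errors.** With constant error, a chain of length $J$ has exponentially small bias. However, the bias is governed by an operator close to rank one, so it decays at a definite rate $\lambda^J$. Averaging over decoy positions reduces the variance fast enough to divide by $\lambda^J$. The reference measure is replaced by a quadratic form, which can see cancellations.

## 4 Warmup: Two Queries

This section gives two ways to compute a function from a 2-query description. The first produces certificates. The second produces numerical estimates.

### 4.1 Certificates from exact relations

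Let $\mathbb F$ be a field, and let $e_u$ denote the standard basis vectors of $\mathbb F^V$. Fix a set $\mathcal R\subseteq\mathbb F^V$, and let $\mathcal R_L$ be the set of linear combinations of at most $L$ of its elements. Let $\mu$ be a distribution with full support on a finite set $\Omega$, and let $\Phi\colon\Omega\to\mathbb F^V$ be any map.

**Definition 4.1.** A point $u\in V$ is *$(\delta,L)$-linked* if there is a nonnegative measure $\pi$ on $\Omega\times\Omega$, of mass at least $\delta$, such that:

1. the two marginals of $\pi$ sum to at most $\mu$ pointwise;
2. $\Phi(t)-\Phi(s)-e_u\in\mathcal R_L$ whenever $\pi(s,t)>0$.

The next lemma is the doubling argument behind the lower bound for linear 2-query codes [GKST06], with the length of the derivation recorded.

**Lemma 4.2.** *There is a set $A\subseteq V$ of size $k\le\log|\Omega|/(2\delta)$ such that every $(\delta,L)$-linked $u$ satisfies $e_u\in\mathrm{span}\{e_v:v\in A\}+\mathcal R_{(2k+1)L}$.*

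*Proof.* For as long as possible, choose a linked point $u_i$ with
$$e_{u_i}\notin\mathrm{span}\{e_{u_1},\dots,e_{u_{i-1}}\}+\mathcal R_{(2i-1)L}.$$
It suffices to bound the number $k$ of points chosen.

Let $\pi_i$ be the measure for $u_i$, and write $s\sim_i t$ if $(s,t)$ or $(t,s)$ is in its support. Define
$$U_0(s)=\{s\},\qquad U_i(s)=U_{i-1}(s)\cup\bigcup_{t\sim_i s}U_{i-1}(t).$$
By induction, every $z\in U_i(s)$ has $\Phi(z)-\Phi(s)\in\mathrm{span}\{e_{u_1},\dots,e_{u_i}\}+\mathcal R_{iL}$. Hence $U_{i-1}(s)$ and $U_{i-1}(t)$ are disjoint whenever $s\sim_i t$, since a common element would contradict the choice of $u_i$.

Put $m_i(s)=\mu(U_i(s))$ and $g_i(s)=\log(m_i(s)/m_{i-1}(s))\ge0$. If $s\sim_i t$, then
$$m_i(s)\,m_i(t)\ge(m_{i-1}(s)+m_{i-1}(t))^2\ge4\,m_{i-1}(s)\,m_{i-1}(t),$$
so $g_i(s)+g_i(t)\ge2$. Condition 1 now gives $\mathbb E_\mu\, g_i\ge2\delta$. Finally, $\mathbb E_\mu\log m_0\ge-\log|\Omega|$ and $\mathbb E_\mu\log m_k\le0$, so $2\delta k\le\log|\Omega|$. ∎

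### 4.2 Estimates from noisy relations

Kerenidis and de Wolf [KW04] showed that a 2-query decoder amounts to a measurement of one fixed quantum state. Aaronson [Aar05] showed that such a state can be replaced by classical advice (see also [ACHKN18]). We need a version of this principle with an explicit polynomial formula.

**Lemma 4.3.** *Let $(M_u)_{u\in V}$ be self-adjoint operators of norm at most 1 on a real inner product space of dimension $N\ge2$, and let $\psi$ be a unit vector. Let $1/\varepsilon$ be a positive integer, $p=\lceil4\ln N/\varepsilon\rceil$ and $k=\lceil8p/\varepsilon\rceil$. Then there are points $u_i\in V$, signs $\varsigma_i$, and multiples $\beta_i\in[-1,1]$ of $\varepsilon$ such that*
$$A=2I+\frac1{2k}\sum_{i=1}^k(\varsigma_iM_{u_i}-\beta_iI),\qquad\rho=\frac{A^{p-1}}{\operatorname{tr}A^{p-1}}$$
*satisfy $|\operatorname{tr}(\rho M_u)-\langle\psi,M_u\psi\rangle|\le3\varepsilon$ for every $u$.*

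*Proof.* For $\alpha=(u,\varsigma)$, let $\beta$ be $\varsigma\langle\psi,M_u\psi\rangle$ rounded down to a multiple of $\varepsilon$, and let $H_\alpha=(\varsigma M_u-\beta I)/2$. Then $\|H_\alpha\|\le1$ and $\langle\psi,H_\alpha\psi\rangle\ge0$.

Choose $\alpha_1,\dots,\alpha_k$ to minimize $\operatorname{tr}A^p$, where $A=2I+\frac1k\sum_iH_{\alpha_i}$. The spectrum of $A$ lies in $[1,3]$, and its top eigenvalue is at least 2.

Replacing $\alpha_i$ by any $\alpha$ adds $E=(H_\alpha-H_{\alpha_i})/k$, and $p\|E\|\le2p/k\le1$. Expand $\operatorname{tr}(A+E)^p$. By Hölder's inequality for Schatten norms, a term with $j\ge2$ factors of $E$ has absolute value at most $\|E\|^j\operatorname{tr}A^{p-j}\le\|E\|^j\operatorname{tr}A^{p-1}$. Minimality therefore gives
$$0\le p\operatorname{tr}(A^{p-1}E)+(2p/k)^2\operatorname{tr}A^{p-1},$$
that is, $\operatorname{tr}(\rho H_\alpha)\ge\operatorname{tr}(\rho H_{\alpha_i})-4p/k$. Averaging over $i$,
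$$\operatorname{tr}(\rho H_\alpha)\ge\operatorname{tr}(\rho A)-2-\varepsilon/2.$$
By the power mean inequality, $\operatorname{tr}(\rho A)\ge(\operatorname{tr}A^p/N)^{1/p}\ge2N^{-1/p}\ge2-\varepsilon/2$. So $\operatorname{tr}(\rho H_\alpha)\ge-\varepsilon$ for all $\alpha$. Applying this with both signs $\varsigma$ proves the lemma. ∎

**Definition 4.4.** Let $\Omega=\{0,1\}^{\mathrm{poly}(n)}$, let $F\colon\Omega\to\{\pm1\}$ be arbitrary, and let $1\le C\le\mathrm{poly}(n)$ be an integer. A *2-query estimator* is a randomized polynomial-time algorithm with advice that maps $u\in V$ to $s,t\in\Omega$ and a number $\sigma$, such that:

1. $|\sigma|\le C$, and $\sigma$ is rational with a denominator depending only on $n$;
2. the distributions of $s$ and of $t$ are both at most $C\mu$, for one polynomial-time samplable distribution $\mu$.

Its *mean* is $m(u)=\mathbb E[\sigma F(s)F(t)]$.

**Lemma 4.5.** *For every 2-query estimator and every $\varepsilon\ge1/\mathrm{poly}(n)$, there are $G\in\mathsf{GapP}/\mathrm{poly}$ and a positive integer $Z\le2^{\mathrm{poly}(n)}$ with $|G(u)/Z-m(u)|\le\varepsilon$ for all $u$. If $\sigma$ is only computable in $\mathsf{PSPACE}/\mathrm{poly}$, then $m$ can be approximated within $\varepsilon$ in $\mathsf{PSPACE}/\mathrm{poly}$.*

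*Proof.* By Fact 2.4 and rounding to a power of two, a $\mathsf{PH}$ oracle lets us compute positive integers $\omega(y)$ with
$$\mu(y)\le1/\omega(y)\le\max(4\mu(y),1/|\Omega|).$$
Give $\mathbb R^\Omega$ the inner product $\langle g,h\rangle=\sum_yg(y)h(y)/\omega(y)$, so that $\|F\|^2\le5$. Define
$$(M_ug)(y)=\frac{\omega(y)}{2C^2}\,\mathbb E\big[\sigma\,(\mathbf 1_{s=y}\,g(t)+\mathbf 1_{t=y}\,g(s))\big].$$
Then $\langle h,M_ug\rangle=\mathbb E[\sigma(h(s)g(t)+h(t)g(s))]/(2C^2)$. Thus $M_u$ is self-adjoint, and Cauchy–Schwarz gives $\|M_u\|\le1$. For $\psi=F/\|F\|$ we have $m(u)=C^2\|F\|^2\langle\psi,M_u\psi\rangle$.

Apply Lemma 4.3 with accuracy $\varepsilon/(15C^2)$ or smaller. The advice lists the $u_i,\varsigma_i,\beta_i$ and the rational numbers $\|F\|^2$ and $\operatorname{tr}A^{p-1}$, all of polynomial bit length. Up to a common denominator, the entries of $M_u$ and $A$ are in $\mathsf{GapP}^{\mathsf{PH}}/\mathrm{poly}$. The same holds for $\operatorname{tr}(A^{p-1}M_u)$, which is a sum over closed walks of products of $p$ entries. Fact 2.3 removes the oracle. If $\sigma$ is in $\mathsf{PSPACE}/\mathrm{poly}$, we evaluate the same sum in polynomial space. ∎

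## 5 Proof of Theorem 2: From Chains to Short Derivations

Let $f$ take values in a field $\mathbb F$ of order $q\le\mathrm{poly}(n)$, and fix an errorless reduction. For use in Section 6, we allow a few nonlinear rules. Let $\theta_u$ be the probability that $\varphi_{u,r}$ is not affine, and set
$$\theta=\mathbb E_{u\sim D}\,\theta_u,\qquad J=\lceil\log(q|R|)\rceil,\qquad\ell=2qJ.$$

**Proposition 5.1.** *If $\theta\le1/(100J)$, then the value of $f$ at every $u\in V$ has a certificate of polynomial length, verifiable in polynomial time with polynomial advice. No false value has a certificate.*

Theorem 2 is the case $\theta=0$. The $\mathsf{coNP}/\mathrm{poly}$ bound follows because a certificate for the true value refutes all other values.

If $\varphi_{u,r}(z_1,z_2,z_3)=\alpha_0+\sum_i\alpha_iz_i$, its *relation vector* is $e_u-\sum_i\alpha_ie_{y_i}$. The inner product of this vector with $f$ is $\alpha_0$. Let $\mathcal R$ be the set of all relation vectors.

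### 5.1 Step 1: defining the chains

For $w=(\lambda,y)\in\mathbb F\times V$, write $[w]=\lambda e_y$. Let $W=\mathbb F\times V_0$, and let $\nu$ be the product of the uniform distribution on $\mathbb F$ with $D$. For a tuple $s$ over $W$, let $\Phi(s)=\sum_i[s_i]$.

A *step* from $w=(\lambda,y)$ runs the reduction on $y$ and outputs
$$a=(-\lambda\alpha_1,y_1),\qquad b=(\lambda\alpha_2,y_2),\qquad c=(\lambda\alpha_3,y_3).$$
If the rule is not affine, we use $\alpha_1=\alpha_2=\alpha_3=1$ and call the step *broken*. Each of $a,b,c$ has distribution at most $q\nu$. Unless the step is broken, $[b]-[a]+[c]-[w]\in\mathcal R_1$.

**Definition 5.2.** A *chain of length $j$ from $w$* is a random pair $(s,t)\in W^{\ell j}\times W^{\ell j+1}$, defined as follows. For $j=0$ and $w\in W$, the tuple $s$ is empty and $t=(w)$. For length $j+1$, draw:

1. a step $(a,b,c)$ from $w$;
2. a chain $(\tilde s,\tilde t)$ of length $j$ from $c$;
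3. independent decoys $d\sim\nu^\ell$ and a uniform position $i\in[\ell]$.

Then set $s=(d^{i\leftarrow a},\tilde s)$ and $t=(d^{i\leftarrow b},\tilde t)$.

The decoys cancel in $\Phi(t)-\Phi(s)$. So by induction, if no step is broken,
$$\Phi(t)-\Phi(s)-[w]\in\mathcal R_j.\tag{1}$$

### 5.2 Step 2: bounding the second moments

For a distribution $P$ and a positive measure $Q$, let $\chi(P\,\|\,Q)=\sum_zP(z)^2/Q(z)$. This is convex in $P$ and decreasing in $Q$. We identify a random variable with its distribution.

**Lemma 5.3** (Hiding). *Let $(y,z)$ be jointly distributed, where $y\in W$ has distribution at most $q\nu$. Let $d\sim\nu^\ell$ and $i\in[\ell]$ be independent of $(y,z)$ and of each other, with $i$ uniform. Then*
$$\chi\big((d^{i\leftarrow y},z)\,\|\,\nu^\ell\otimes Q\big)\le\chi(z\,\|\,Q)+\frac q\ell\,\max_{y_0}\chi\big((z\mid y=y_0)\,\|\,Q\big).$$

*Proof.* Let $h(y_0,z_0)=\Pr[y=y_0,z=z_0]/\nu(y_0)$. The probability of an outcome $(d_0,z_0)$ is $\nu^\ell(d_0)\cdot\frac1\ell\sum_ih(d_{0,i},z_0)$. For fixed $z_0$, the second moment of this average over $d_0\sim\nu^\ell$ is at most
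$$\Pr[z=z_0]^2+\frac1\ell\,\mathbb E_{y_0\sim\nu}\,h(y_0,z_0)^2.$$
Divide by $Q(z_0)$ and sum over $z_0$. The first term gives $\chi(z\,\|\,Q)$. The second gives
$$\frac1\ell\sum_{y_0}\frac{\Pr[y=y_0]^2}{\nu(y_0)}\,\chi\big((z\mid y=y_0)\,\|\,Q\big),$$
and $\sum_{y_0}\Pr[y=y_0]^2/\nu(y_0)\le q$. ∎

Let $P_w^j$ be the distribution of $t$ in a chain of length $j$ from $w$. Define the reference measures
$$Q_0=\nu,\qquad Q_{j+1}=\nu^\ell\otimes Q_j+\mathbb E_{w\sim\nu}P_w^{j+1}.$$
Then $Q_j$ has mass $j+1$, and $Q_j\ge\mathbb E_{w\sim\nu}P^j_w$.

**Lemma 5.4.** *For every $w$, a chain $(s,t)$ of length $J$ from $w$ satisfies $\chi(s\,\|\,\nu^{\ell J})\le2$ and $\chi(t\,\|\,Q_J)\le3q$.*

*Proof.* Let $\chi'_j$ and $\chi_j$ be the maxima over $w$ of the two quantities for length $j$.

The distribution of $\tilde s$, with or without conditioning on $a$, is a mixture of the distributions of $s$ for chains of length $j$. Convexity and Lemma 5.3 give $\chi'_{j+1}\le(1+q/\ell)\chi'_j$. Since $\chi'_0=1$, we get $\chi'_J\le e^{1/2}\le2$.

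Similarly, the distribution of $\tilde t$ given $b$ is a mixture of the $P^j_c$. Without conditioning we have a much better bound. Since $c$ has distribution at most $q\nu$, the distribution of $\tilde t$ is at most $qQ_j$, so $\chi(\tilde t\,\|\,Q_j)\le q$. As $Q_{j+1}\ge\nu^\ell\otimes Q_j$, Lemma 5.3 gives
$$\chi_{j+1}\le q+\chi_j/2.$$
Finally $\chi_0\le q|R|\le2^J$, so $\chi_J\le2q+1\le3q$. ∎

### 5.3 Step 3: finishing the proof

*Proof of Proposition 5.1.* Let $\Omega$ be the disjoint union of $W^{\ell J}$ and $W^{\ell J+1}$. Let $\mu$ be $\nu^{\ell J}/2$ on the first part and $Q_J/(2(J+1))$ on the second.

Call $u$ *good* if $\theta_u\le1/10$. For a good $u$, draw a chain $(s,t)$ of length $J$ from $(1,u)$. We exclude three events.

- Some step is broken. Every step after the first runs the reduction on a $D$-distributed input, so this has probability at most $1/10+J\theta\le0.11$.
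- The probability of the outcome $s$ exceeds $20\nu^{\ell J}(s)$. By Lemma 5.4 and Markov's inequality, this has probability at most $1/10$.
- The probability of the outcome $t$ exceeds $30qQ_J(t)$. This also has probability at most $1/10$.

Let $\pi$ be the distribution of $(s,t)$ restricted to the remaining event and divided by $60q(J+1)$. Its marginals live on different parts of $\Omega$, and each is at most $\mu$. With (1), this shows that $u$ is $(\delta,J)$-linked for $\delta=1/(120q(J+1))$.

Since $\log|\Omega|\le\mathrm{poly}(n)$, Lemma 4.2 gives a set $A$ of polynomial size with the following property. For every good $u$, the vector $e_u$ is a linear combination of the $e_v$ with $v\in A$ and polynomially many relation vectors.

The advice is $A$ together with the values of $f$ on $A$. A *derivation* of $f(u)$ lists the coefficients of such a combination and a pair $(y,r)$ for each relation vector. The verifier checks that each $\varphi_{y,r}$ is affine and that the identity holds in $\mathbb F^V$, which involves only polynomially many nonzero coordinates. Taking the inner product with $f$ then gives $f(u)$. Since the reduction is errorless, every accepted derivation gives the true value.

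By Markov's inequality, the points that are not good have $D$-measure at most $10\theta\le1/10$. So for every $u\in V$, some $r$ makes all three queries good. The certificate for $f(u)$ consists of this $r$ and three derivations. ∎

*Proof of Corollary 4(2).* Valiant's reduction [Val79] maps a formula with $z$ satisfying assignments to an integer matrix whose permanent is $z$ times a power of 4. Together with the isolation lemma [VV86], this gives a randomized reduction from satisfiability to the permanent modulo any odd prime. Theorem 2 then gives $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$, which collapses the polynomial hierarchy [Yap83]. ∎

## 6 Proof of Theorem 1: Arbitrary Rules

Let $f$ be Boolean, and use the notation of Section 5 with $\mathbb F=\mathbb F_2$. If $\theta\le1/(100J)$, then Proposition 5.1 and Fact 2.3 show that $f$ itself is a $\mathsf{GapP}/\mathrm{poly}$ function at this length. So assume $\theta>1/(100J)$. The advice records which case holds.

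We now write rules as functions $\{\pm1\}^3\to\{\pm1\}$. Call a rule a *full parity* if it equals $\pm z_1z_2z_3$. The special role of parity among 3-query decoders is also used by Gál and Mills [GM12].

**Observation 6.1.** *If $\varphi$ is not a full parity, there is a polynomial $p$ of degree at most 2 with $\varphi\cdot p\ge1/4$ on $\{\pm1\}^3$. Its coefficients are multiples of $1/4$ in $[-1,1]$.*

*Proof.* Delete the cubic term from the Fourier expansion of $\varphi$. Its coefficient is a multiple of $1/4$ other than $\pm1$, so it has absolute value at most $3/4$. ∎

Given $u$, run the reduction to get queries $y_1,y_2,y_3$ and a rule $\varphi$. Run it again on $y_3$ to get $y_1',y_2',y_3'$ and $\varphi'$. Let $p,p'$ be the polynomials of Observation 6.1 when they exist, and define
$$X=\begin{cases}p(x_{y_1},x_{y_2},x_{y_3})&\text{if $\varphi$ is not a full parity,}\\ \varsigma\,x_{y_1}x_{y_2}\,p'(x_{y_1'},x_{y_2'},x_{y_3'})&\text{if $\varphi=\varsigma z_1z_2z_3$ and $\varphi'$ is not a full parity,}\\0&\text{otherwise.}\end{cases}$$
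Since the reduction is errorless, $x_uX\ge1/4$ in the first two cases. Since $y_3\sim D$, the rule $\varphi'$ is non-affine with probability $\theta$, and then one of those cases holds. So for *every* $u$,
$$x_u\,\mathbb E X\ge\theta/4.\tag{2}$$

We claim that $\mathbb EX$ is the mean of a 2-query estimator. Add a symbol $*$ with $x_*=1$, and let $F(y,y')=x_yx_{y'}$ on $(V\cup\{*\})^2$. Each monomial of $X$ contains at most two queries from each run. So it equals $F(s)F(t)$, where $s$ and $t$ both lie in $\{y_1,y_2,y_3,*\}\times\{y_1',y_2',y_3',*\}$.

There are at most 8 monomials. Pad the list to 8 with zero coefficients, choose one at random, and let $\sigma$ be 8 times its coefficient. Each $y_j'$ has distribution $D$ even given the first run. A union bound over the 16 possible positions shows that $s$ and $t$ have distribution at most $16\mu$, where $\mu=(\frac34D+\frac14\delta_*)^{\otimes2}$ and $\delta_*$ is the point mass at $*$. This proves the claim.

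By Lemma 4.5, there is a ratio $G(u)/Z$ within $\theta/8$ of $\mathbb EX$. It has absolute value at most 9. By (2), the quantity $\frac12-\frac{G(u)}{18Z}$ lies in $[0,1]$ and is within $1/2-\theta/144$ of $f(u)$. Theorem 1 follows by amplification. ∎

*Proof of Corollary 4(1).* We first recall why $f\in\mathsf{AWPP}/\mathrm{poly}$ implies $\mathsf{PP}^f/\mathrm{poly}\subseteq\mathsf{PP}/\mathrm{poly}$. Consider a $\mathsf{PP}^f$ machine with $h$ coins and $h$ queries, whose gap we may assume is never zero. The gap is a signed sum, over coins and answer strings, of products of $h$ indicators that an answer is correct. Replace each indicator by an approximation in $[0,1]$ with error $2^{-e}$. The sum changes by at most $4^hh2^{-e}$, which is less than 1 for a suitable polynomial $e$. Clearing denominators gives a $\mathsf{GapP}/\mathrm{poly}$ function with the same sign.

Now suppose that $\mathsf{PP}\subseteq\mathsf P^f$. If a level $\mathcal C$ of the counting hierarchy lies in $\mathsf P^f/\mathrm{poly}$, then the next level satisfies
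$$\mathsf{PP}^{\mathcal C}\subseteq\mathsf{PP}^f/\mathrm{poly}\subseteq\mathsf{PP}/\mathrm{poly}\subseteq\mathsf P^f/\mathrm{poly}.$$
The claim follows by induction. ∎

## 7 Proof of Theorem 3: Reductions with Error

Let $\eta=1/100$. Every rule can be written as
$$\varphi(z_1,z_2,z_3)=\varphi^0(z_1,z_2)+\varphi^1(z_1,z_2)\,z_3,$$
where at each point one of $\varphi^0,\varphi^1$ is $\pm1$ and the other is 0. From now on, $\varphi^0$ and $\varphi^1$ denote their values at the true answers $(x_{y_1},x_{y_2})$.

### 7.1 Step 1: a weak predictor suffices

**Lemma 7.1.** *Suppose that $z\colon V_0\to[-1,1]$ is computable in $\mathsf{PSPACE}/\mathrm{poly}$, takes values with a common denominator, and satisfies $\mathbb E_{u\sim D}[x_uz(u)]\ge1/40$. Then $f\in\mathsf{PSPACE}/\mathrm{poly}$.*

*Proof.* Let $m(u)=\mathbb E_r[\varphi^0+\varphi^1z(y_3)]$. Expanding in the four monomials in $x_{y_1},x_{y_2}$ shows that $m$ is the mean of a 2-query estimator with $\sigma$ in $\mathsf{PSPACE}/\mathrm{poly}$. It differs from the expected output of the reduction by at most $\mathbb E_D|z-x|=1-\mathbb E_D[xz]$. Therefore
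$$x_um(u)\ge\mathbb E_D[xz]-2\eta\ge1/200$$
for every $u$, and Lemma 4.5 applies. ∎

Let $\theta'=\Pr_{u\sim D,\,r}[\varphi^1=0]$. Suppose that $\theta'\ge1/20$. The function $z_0(u)=\mathbb E_r\varphi^0$ is the mean of a 2-query estimator, and $\mathbb E_D[xz_0]\ge\theta'-2\eta\ge0.03$. Approximate it within $1/200$ by Lemma 4.5 and clip the result to $[-1,1]$. Lemma 7.1 then finishes the proof. We may thus assume that $\theta'<1/20$.

### 7.2 Step 2: the bias of a chain

For $u,c\in V_0$, let $T(u,c)=\mathbb E_r[x_u\varphi^1x_c\mid y_3=c]\in[-1,1]$. We view $T$ as the operator $(Tg)(u)=\mathbb E_{c\sim D}[T(u,c)g(c)]$ on $L^2(D)$.

**Lemma 7.2.** *$T$ has a real eigenvalue $\lambda\ge0.7$ with a real unit eigenvector $v$, such that $\|T^k\|\le5\lambda^k$ for all $k\ge0$ and $\Pr_{u\sim D}[v(u)\ge0.1]\ge0.7$.*

*Proof.* Let $\Pi$ be the projection onto constants and $E=T-\Pi$. For $u\sim D$, the variable $x_u\varphi^1x_{y_3}$ is 0 with probability $\theta'$, is $-1$ with probability at most $\eta$, and is 1 otherwise. Bounding the operator norm by the Hilbert–Schmidt norm gives $\|E\|^2\le\theta'+4\eta\le0.09$.

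For $0\le t\le1$, the spectrum of $\Pi+tE$ lies within $0.3$ of $\{0,1\}$. By continuity, $T$ has exactly one eigenvalue $\lambda$ near 1. It is simple, hence real. On the circles $|\zeta|=1/2$ and $|\zeta-1|=1/2$, the resolvent of $T$ has norm at most $1/(0.5-0.3)=5$. Cauchy's formula then gives $\|T^k\|\le2.5\lambda^k+2.5\cdot2^{-k}\le5\lambda^k$.

Choose the sign of $v$ so that $\mathbb Ev\ge0$. From $\lambda(I-\Pi)v=(I-\Pi)Ev$ we get $\mathrm{Var}(v)\le9/49$, and so $\mathbb Ev\ge0.9$. Chebyshev's inequality gives $\Pr[v<0.1]\le(9/49)/0.64<0.3$. ∎

Set $J=\lceil\log|R|\rceil\ge2$ and $\ell=12800J$. The advice includes a rational number $\kappa\in[(1-\frac1{2J})\lambda,\lambda]$. Then $\kappa\ge1/2$, and for $k\le J$ we have $(\lambda/\kappa)^k\in[1,2]$ and $\|(T/\kappa)^k\|\le10$.

### 7.3 Step 3: defining the Kikuchi operators

In this section, let $W=V_0\times\{0,1\}$, let $\nu$ be the product of $D$ with a uniform bit, and let $F(y,s)=x_y^s$. We extend $F$ multiplicatively to tuples.

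A *step* from $u\in V_0$ runs the reduction on $u$ and draws two uniform bits $s_1,s_2$. It outputs $a=(y_1,s_1)$, $b=(y_2,s_2)$, $c=y_3$, and a number $\sigma$ equal to 4 times the coefficient of $z_1^{s_1}z_2^{s_2}$ in the polynomial $\varphi^1(z_1,z_2)$. Then $a\sim\nu$, $b\sim\nu$, $c\sim D$ and $|\sigma|\le4$. Moreover, the variable $\xi=\sigma F(a)F(b)x_ux_c$ satisfies
$$\mathbb E[\xi\,g(c)]=(Tg)(u)\quad\text{for every }g.\tag{3}$$

Let $\mathcal I_j=L^2(\nu^{\ell j})$, and let $\mathcal O_j$ be the space of real functions on $W^{\ell j}\times V_0$. For $g\in\mathcal O_{j+1}$ and $d\in W^\ell$, let $g_d\in\mathcal O_j$ be $g$ with its first block fixed to $d$.

**Definition 7.3.** For $u\in V_0$, define linear maps $K_u^j\colon\mathcal O_j\to\mathcal I_j$ by $K_u^0g=g(u)$ and
$$(K_u^{j+1}g)(d,y)=\frac1{\kappa\ell}\sum_{i=1}^\ell\mathbb E\Big[\sigma\,\big(K_c^j\,g_{d^{i\leftarrow b}}\big)(y)\ \Big|\ a=d_i\Big],$$
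where the expectation is over a step from $u$. Define positive definite quadratic forms on $\mathcal O_j$ by
$$B_0(g)=\mathbb E_{c\sim D}\,g(c)^2,\qquad B_{j+1}(g)=\mathbb E_{d\sim\nu^\ell}B_j(g_d)+\mathbb E_{c\sim D}\|K_c^{j+1}g\|^2.$$

These objects depend on the reduction and on $\kappa$, and not otherwise on $f$. The form $B_j$ plays the role of $Q_j$. In particular, $B_j(g)\ge\mathbb E_c\|K_c^jg\|^2$.

We will test them on the unit vector $\psi_j=F\in\mathcal I_j$ and on the vector $w_j\in\mathcal O_j$ given by $w_j(y,c)=F(y)\,x_c\,v(c)$.

### 7.4 Step 4: bounding the second moments

**Lemma 7.4.** *We have $B_J(w_J)\le8(J+1)$. For every $u\in V_0$,*
$$\langle\psi_J,K_u^Jw_J\rangle=x_u(\lambda/\kappa)^Jv(u)\qquad\text{and}\qquad\|K_u^Jw_J\|\le6.$$

*Proof.* Write $K_u^jw_j=x_u\psi_jS_u^j$, a pointwise product. Then $S_u^0=v(u)$. Since $F(d^{i\leftarrow b})=F(d)F(a)F(b)$ when $a=d_i$,
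$$S_u^{j+1}(d,y)=\frac1{\kappa\ell}\sum_i\mathbb E[\xi S_c^j(y)\mid a=d_i].$$
For fixed $y$ and $d\sim\nu^\ell$, the summands are independent and identically distributed. By (3),
$$S^{j+1}=(T/\kappa)S^j+\Delta^{j+1},\qquad\mathbb E_d\,\Delta_u^{j+1}=0,\qquad\mathbb E_d(\Delta_u^{j+1})^2\le\frac{64}\ell\,\mathbb E_cS_c^j(y)^2,$$
where $T$ acts on the index $u$. Unrolling the recursion,
$$S^j=(\lambda/\kappa)^jv+\sum_{h=1}^j(T/\kappa)^{j-h}\Delta^h.$$
The term with index $h$ depends only on the last $h$ blocks, and it has mean zero over the first of these. This gives the formula for the inner product. It also shows that the terms are orthogonal.

Let $n_j=\mathbb E_{u\sim D}\|S_u^j\|^2$. Orthogonality gives
$$n_j\le4+100\cdot\frac{64}\ell\sum_{h<j}n_h=4+\frac1{2J}\sum_{h<j}n_h,$$
so $n_j\le8$ for all $j\le J$. Hence $B_J(w_J)=\sum_{j\le J}n_j\le8(J+1)$. Finally, $|T(u,c)|\le1$ implies that $\|S_u^J\|^2\le(4+64/\ell)\,n_{J-1}\le36$ for each $u$. ∎

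The next lemma is the operator version of Lemma 5.4.

**Lemma 7.5.** *For every $u\in V_0$ and $g\in\mathcal O_J$, we have $|\langle\psi_J,K_u^Jg\rangle|\le17\,B_J(g)^{1/2}$.*

*Proof.* Write $L_u^j(g)=\langle\psi_j,K_u^jg\rangle$. Let $\Lambda_j$ be the least constant with $|L_u^j(g)|\le\Lambda_jB_j(g)^{1/2}$ for all $u$ and $g$. Then $\Lambda_0\le\sqrt{|R|}$.

Fix $g\in\mathcal O_{j+1}$. For $d\sim\nu^\ell$, define elements of $\mathcal O_j$ by
$$\bar g=\mathbb E_d[F(d)g_d],\qquad g^{(i)}(y)=\mathbb E_d[F(d)g_d\mid d_i=y]-\bar g\quad(y\in W).$$
The functions $d\mapsto\bar g$ and $d\mapsto g^{(i)}(d_i)$ are orthogonal projections of $d\mapsto F(d)g_d$ onto mutually orthogonal subspaces. Bessel's inequality for the form $\mathbb E_dB_j$ gives
$$B_j(\bar g)+\sum_i\mathbb E_{y\sim\nu}B_j(g^{(i)}(y))\le\mathbb E_dB_j(g_d)\le B_{j+1}(g).\tag{4}$$
Averaging over the decoys in Definition 7.3 gives
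$$L_u^{j+1}(g)=\frac1{\kappa\ell}\sum_i\mathbb E\Big[\sigma F(a)F(b)\big(L_c^j(\bar g)+L_c^j(g^{(i)}(b))\big)\Big].$$
We bound the two terms separately.

- Since $c\sim D$, we have $\mathbb E\,L_c^j(\bar g)^2\le\mathbb E_c\|K_c^j\bar g\|^2\le B_j(\bar g)\le B_{j+1}(g)$.
- Since $b\sim\nu$, inequality (4) gives $\frac1\ell\sum_i\mathbb E\,L_c^j(g^{(i)}(b))^2\le\Lambda_j^2B_{j+1}(g)/\ell$.

As $|\sigma|/\kappa\le8$, Cauchy–Schwarz yields
$$\Lambda_{j+1}\le8\big(1+\Lambda_j/\sqrt\ell\big)\le8+\Lambda_j/2.$$
Therefore $\Lambda_J\le16+2^{-J}\sqrt{|R|}\le17$. ∎

### 7.5 Step 5: finishing the proof

Drop the index $J$, and give $\mathcal O$ the inner product defined by $B$. Lemmas 7.4 and 7.5 say that $\|K_uw\|\le6$ and $\|K_u^*\psi\|\le17$. The operator $K_u$ may still have a very large norm, so we damp its large singular values. Let $\tau=1020$ and
$$C_u=K_u\big(I+K_u^*K_u/\tau^2\big)^{-1}.$$
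A singular value $s$ of $K_u$ becomes $s\tau^2/(\tau^2+s^2)\le\tau/2$. It decreases by $s^3/(\tau^2+s^2)\le s^2/(2\tau)$. Expanding in singular vectors and applying Cauchy–Schwarz,
$$|\langle\psi,(K_u-C_u)w\rangle|\le\frac{\|K_u^*\psi\|\,\|K_uw\|}{2\tau}\le0.05.$$
By Lemma 7.4, $x_u\langle\psi,C_uw\rangle\ge0.05$ whenever $v(u)\ge0.1$.

On $\mathcal I\oplus\mathcal O$, let $M_u(h,g)=\frac2\tau(C_ug,\,C_u^*h)$. This operator is self-adjoint and has norm at most 1. For the unit vector $\Psi=(\psi,\,w/\|w\|)/\sqrt2$, and every $u$ with $v(u)\ge0.1$,
$$x_u\langle\Psi,M_u\Psi\rangle=\frac{2\,x_u\langle\psi,C_uw\rangle}{\tau\|w\|}\ge\frac{0.1}{\tau\sqrt{8(J+1)}}.$$

The dimension is $2^{\mathrm{poly}(n)}$. In the standard bases, the matrices $M_u$ are rational and arise from the reduction and $\kappa$ by polynomially many layers of sums, products and inverses. Apply Lemma 4.3 to the family $(M_u)_{u\in V_0}$, with $3\varepsilon$ smaller than the last bound. By Fact 2.5, the sign $z(u)\in\{\pm1\}$ of $\operatorname{tr}(\rho M_u)$ is computable in $\mathsf{PSPACE}/\mathrm{poly}$.

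We have $z(u)=x_u$ whenever $v(u)\ge0.1$. So Lemma 7.2 gives $\mathbb E_D[xz]\ge0.4$, and Lemma 7.1 completes the proof of Theorem 3. ∎

Corollary 4(3) follows because $\mathsf{EXP}\subseteq\mathsf{PSPACE}/\mathrm{poly}$ implies $\mathsf{EXP}=\mathsf{PSPACE}$ [KL80].

## 8 Discussion

We close with three directions that our results leave open.

1. **Certificates for nonlinear rules.** Proposition 5.1 gives $\mathsf{NP}/\mathrm{poly}\cap\mathsf{coNP}/\mathrm{poly}$ whenever non-affine rules are rare. When they are common, our estimator relies on cancellation between positive and negative terms, and we obtain only $\mathsf{AWPP}/\mathrm{poly}$. We do not know whether this loss is necessary.

2. **Larger error.** We have not optimized the constant $1/100$. Our argument needs $T$ to be close to rank one, and as written it does not reach error $1/4$. It would also be interesting to improve Theorem 3 to $\mathsf{AWPP}/\mathrm{poly}$. The obstacle is the matrix inversion in Section 7.5.

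3. **More queries, and adaptivity.** A step of our chain pairs two queries and continues from the third. With four queries, two remain unpaired, and the chain branches. Even for linear codes, the best lower bounds for 4-query local correction are polynomial [Lin26], so an analogue of Theorem 2 appears to need new ideas. We also leave open reductions that are adaptive or that query longer inputs.

## References

- [Aar05] S. Aaronson. Limitations of quantum advice and one-way communication. *Theory of Computing*, 2005.
- [ACHKN18] S. Aaronson, X. Chen, E. Hazan, S. Kale, A. Nayak. Online learning of quantum states. *NeurIPS*, 2018.
- [AG24] O. Alrabiah, V. Guruswami. Near-tight bounds for 3-query locally correctable binary linear codes via rainbow cycles. *FOCS*, 2024.
- [AGKM23] O. Alrabiah, V. Guruswami, P. Kothari, P. Manohar. A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation. *STOC*, 2023.
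- [BCP83] A. Borodin, S. Cook, N. Pippenger. Parallel computation for well-endowed rings and space-bounded probabilistic machines. *Information and Control*, 1983.
- [BF90] D. Beaver, J. Feigenbaum. Hiding instances in multioracle queries. *STACS*, 1990.
- [BFNW93] L. Babai, L. Fortnow, N. Nisan, A. Wigderson. BPP has subexponential time simulations unless EXPTIME has publishable proofs. *Computational Complexity*, 1993.
- [BLR93] M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *JCSS*, 1993.
- [Bor77] A. Borodin. On relating time and space to size and depth. *SIAM J. Comput.*, 1977.
- [Efr12] K. Efremenko. 3-query locally decodable codes of subexponential length. *SIAM J. Comput.*, 2012.
- [Fen03] S. Fenner. PP-lowness and a simple definition of AWPP. *Theory of Computing Systems*, 2003.
- [FF93] J. Feigenbaum, L. Fortnow. Random-self-reducibility of complete sets. *SIAM J. Comput.*, 1993.
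- [FFK94] S. Fenner, L. Fortnow, S. Kurtz. Gap-definable counting classes. *JCSS*, 1994.
- [FFLS94] J. Feigenbaum, L. Fortnow, C. Lund, D. Spielman. The power of adaptiveness and additional queries in random-self-reductions. *Computational Complexity*, 1994.
- [FKN90] J. Feigenbaum, S. Kannan, N. Nisan. Lower bounds on random-self-reducibility. *Structure in Complexity Theory*, 1990.
- [FR99] L. Fortnow, J. Rogers. Complexity limitations on quantum computation. *JCSS*, 1999.
- [FS92] L. Fortnow, M. Szegedy. On the power of two-local random reductions. *Information Processing Letters*, 1992.
- [GKM22] V. Guruswami, P. Kothari, P. Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. *STOC*, 2022.
- [GKST06] O. Goldreich, H. Karloff, L. Schulman, L. Trevisan. Lower bounds for linear locally decodable codes and private information retrieval. *Computational Complexity*, 2006.
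- [GM12] A. Gál, A. Mills. Three-query locally decodable codes with higher correctness require exponential length. *ACM Trans. Computation Theory*, 2012.
- [KL80] R. Karp, R. Lipton. Some connections between nonuniform and uniform complexity classes. *STOC*, 1980.
- [KM23] P. Kothari, P. Manohar. An exponential lower bound for linear 3-query locally correctable codes. arXiv:2311.00558.
- [KM24] P. Kothari, P. Manohar. Exponential lower bounds for smooth 3-LCCs and sharp bounds for designs. *FOCS*, 2024.
- [KW04] I. Kerenidis, R. de Wolf. Exponential lower bound for 2-query locally decodable codes via a quantum argument. *JCSS*, 2004.
- [Lin26] A. Lin. A short proof and generalization of the rainbow cycle theorem and improved bounds for binary even-query LCCs. arXiv:2611.05034.
- [Lip91] R. Lipton. New directions in testing. *Distributed Computing and Cryptography*, 1991.
- [PV05] A. Pavan, N. V. Vinodchandran. 2-local random reductions to 3-valued functions. ECCC TR05-062, 2005.
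- [Sto85] L. Stockmeyer. On approximation algorithms for #P. *SIAM J. Comput.*, 1985.
- [TO92] S. Toda, M. Ogiwara. Counting classes are at least as hard as the polynomial-time hierarchy. *SIAM J. Comput.*, 1992.
- [Val79] L. Valiant. The complexity of computing the permanent. *Theoretical Computer Science*, 1979.
- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoretical Computer Science*, 1986.
- [Yan24] T. Yankovitz. A stronger bound for linear 3-LCC. *FOCS*, 2024.
- [Yap83] C. Yap. Some consequences of non-uniform conditions on uniform classes. *Theoretical Computer Science*, 1983.
- [Yek08] S. Yekhanin. Towards 3-query locally decodable codes of subexponential length. *J. ACM*, 2008.
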